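\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\T}{\mathcal T}
\newcommand{\Nest}{\mathcal N}
\newcommand{\bx}[2]{\filldraw[fill=black!12] (#1-1,#2)--++(1,1)--++(1,-1)--++(-1,-1)--cycle;}
\newcommand{\shp}[1]{\begin{tikzpicture}[scale=.3,baseline=14pt]
  \path (0,-.5) rectangle (8,4.5);
  \draw[densely dotted] (0,0)--(4,4)--(8,0);
  #1
  \draw[thick] (0,0)--(1,1)--(2,0)--(4,2)--(6,0)--(7,1)--(8,0);
\end{tikzpicture}}

\begin{document}
\title{Marked chords and cover-inclusive Dyck tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Kenyon and Wilson showed that the inverse of the
  parenthesis-reversal matrix counts, up to sign, the cover-inclusive
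  Dyck tilings of skew Young diagrams.  We give a short proof by a
  sign-reversing involution: find the shortest chord of the upper path
  that is either pushed down or is the horizontal extent of a tile,
  and exchange these two possibilities.  The same involution proves
  the version of the theorem in which each tile has its own weight.
\end{abstract}

\section{Introduction}

A \textbf{Dyck path} of length $2n$ is a nonnegative function $\mu$ on
$[0,2n]$ that vanishes at both ends and changes by $\pm1$ at each
step.  (All of our intervals are intervals of integers.)  Reading up
steps as ``\texttt{(}'' and down steps as ``\texttt{)}'' matches the
steps in pairs.  When the up step from $a-1$ to $a$ is matched with
the down step from $b$ to $b+1$, we call the interval $c=[a,b]$ a
\textbf{chord} of $\mu$, and say that these two steps belong to~$c$.
Any two chords are nested or disjoint.  The restriction $\mu|_c$ is a
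translate of a Dyck path, possibly of length~$0$, and its chords are
the chords of $\mu$ properly contained in~$c$.  In particular $|c|$ is
odd.

Reversing the two parentheses that belong to $c$ lowers $\mu$ by $2$
on~$c$, an operation known as \textbf{pushing down} the chord.
Pushing down a set $S$ of chords gives the path
$$\mu\downarrow S=\mu-2\sum_{c\in S}1_c .$$
Different sets $S$ reverse different steps, so they give different
paths.  In their work on the double-dimer model, Kenyon and Wilson
\cite{KW} introduced the matrix $M$, indexed by the Dyck paths of
length $2n$, with entries
$$
M_{\rho,\mu}=\begin{cases}
1&\text{if $\rho=\mu\downarrow S$ for some set $S$ of chords of $\mu$,}\\
0&\text{otherwise.}\end{cases}
$$

\subsection{Dyck tilings and the matrix \texorpdfstring{$M^{-1}$}{inverse of M}}

A \textbf{box} is a point $(x,y)\in\mathbb Z^2$ with $x+y$ odd, drawn
as a tilted square centered at that point.  No box lies on a Dyck
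path.  We write $\lambda\preceq\mu$ if $\lambda(x)\leq\mu(x)$ for
every~$x$, in which case the boxes with $\lambda(x)<y<\mu(x)$ make up
the \textbf{skew Young diagram} $\lambda/\mu$.  A \textbf{Dyck tile}
is a set of boxes that is a translate of the graph of a Dyck path; a
single box is allowed.  Its \textbf{extent} is the interval of columns
that it occupies.  A \textbf{Dyck tiling} of $\lambda/\mu$ is a
partition of it into Dyck tiles.  A tile $T$ \textbf{covers} a tile
$T'$ if in some column $T$ has a box higher than a box of~$T'$.  The
tiling is \textbf{cover-inclusive} if the extent of $T$ is contained
in the extent of $T'$ whenever $T$ covers~$T'$.

\begin{theorem}[{\cite[Theorem~1.5]{KW}}]\label{main}
  The matrix $M$ is invertible.  If $\lambda\preceq\mu$ then
  $$M^{-1}_{\lambda,\mu}=(-1)^{|\lambda/\mu|}\times
  \#\{\text{cover-inclusive Dyck tilings of $\lambda/\mu$}\},$$
  and otherwise $M^{-1}_{\lambda,\mu}=0$.
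\end{theorem}

We know of three earlier proofs.  Kenyon and Wilson expand a
recurrence into a signed sum of Dyck tilings and induct on the area.
Two geometric lemmas, the second using a partial order on the tiles,
show that every tiling which is not cover-inclusive has a tile
directly over a strictly narrower one.  One cancellation removes these
tilings, and another finds the coefficients of the rest.  Fayers
\cite{F} derives recurrences for the numbers of tilings from several
bijections, and then identifies the two matrices, up to signs, with
changes of basis in a permutation module.  The proof closest to ours
is that of Shigechi and Zinn-Justin \cite{SZJ}, who found the
inversion independently in the setting of Kazhdan--Lusztig polynomials
(see also the outline in \cite[Theorem~10]{S}).  They fix a tiling of
$\lambda/\mu$ and consider all the ways to cut it into a
cover-inclusive lower part and an upper part made by pushing down
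chords.  They prove that if there is a cut, then some tiles can fall
on either side, and that these tiles are separated from one another.
There are then $2^r$ cuts with $r\geq1$, and their signs cancel.

The idea of canceling terms by transferring a tile between the upper
and lower parts thus comes from \cite{KW,SZJ}.  What we add is a rule
that names the tile to transfer, using only data that the transfer
does not change.  With this rule there is no recurrence to solve, no
family of cuts to describe, and no need to analyze how a tiling can
fail to be cover-inclusive.  The only geometry required is the
following lemma.

\subsection{Boxes along the upper boundary}

Given Dyck paths $\lambda\preceq\rho$, let $B_x=(x,\rho(x)-1)$ be the
box just beneath $\rho$ in column~$x$.  It is either the top box of
that column of $\lambda/\rho$, or else it lies below $\lambda$ and the
column is empty.

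\begin{lemma}\label{top}
  Fix a Dyck tiling of $\lambda/\rho$ and an interval $J$ for which
  $\rho|_J$ is a translate of a Dyck path.  If no chord of $\rho|_J$
  is the extent of a tile, then the boxes $B_x$ with $x\in J$ all lie
  in one tile, or all lie below~$\lambda$.
\end{lemma}

\begin{proof}
  By a \emph{piece} we mean either a tile or the set of all boxes
  below~$\lambda$.  Call the step from $x-1$ to $x$ a \emph{break} if
  $B_{x-1}$ and $B_x$ are in different pieces.  Suppose that $\rho|_J$
  has a break, and choose one whose chord $[a,b]$ is as short as
  possible.  By left-right symmetry we may assume that it is the up
  step.  The steps between $a$ and $b$ belong to shorter chords, so
  $B_a,\dots,B_b$ are in one piece~$T$, while $B_{a-1}\notin T$.
  \begin{center}
  \begin{tikzpicture}[scale=.68]
    \filldraw[fill=black!12]
      (0,0)--(2,2)--(3,1)--(4,2)--(6,0)--(5,-1)--(4,0)--(3,-1)--(2,0)--(1,-1)--cycle;
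    \draw[dotted] (1,1)--(2,0)--(3,1)--(4,0)--(5,1);
    \draw[dashed] (0,0)--(-1,-1)--(0,-2)--(1,-1);
    \draw[dashed] (6,0)--(7,-1)--(6,-2)--(5,-1);
    \draw[very thick] (0,0)--(2,2)--(3,1)--(4,2)--(6,0);
    \node at (1,0) {\footnotesize $B_a$};
    \node at (5,0) {\footnotesize $B_b$};
    \node at (0,-1) {\footnotesize $B_{a-1}$};
    \node at (6,-1) {\footnotesize $B_{b+1}$};
    \node at (5.3,1.4) {$\rho$};
  \end{tikzpicture}
  \end{center}
  If $B_a$ were below $\lambda$, its lower left neighbor $B_{a-1}$
  would be too, so $T$ is a tile.  It starts at $B_a$, since the upper
  left neighbor of $B_a$ is above~$\rho$.  It ends at $B_b$, since the
  upper right neighbor of $B_b$ is above $\rho$ and the lower right
  neighbor is lower than the starting box~$B_a$.  Hence the chord
  $[a,b]$ is the extent of $T$, a contradiction.
\end{proof}

\subsection{The involution}

\begin{proof}[Proof of Theorem~\ref{main}]
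  Let $N$ be the matrix that the theorem claims is $M^{-1}$.  Pushing
  down chords lowers a path, so $(NM)_{\lambda,\mu}$ is $0$ if
  $\lambda\not\preceq\mu$, and is $1$ if $\lambda=\mu$.  Suppose then
  that $\lambda\preceq\mu$ and $\lambda\neq\mu$.  Since chords have
  odd size,
  \begin{equation}\label{sum}
    (NM)_{\lambda,\mu}=(-1)^{|\lambda/\mu|}\sum_{(S,\T)}(-1)^{|S|},
  \end{equation}
  where $S$ runs over the sets of chords of $\mu$ for which
  $\rho=\mu\downarrow S$ is weakly above $\lambda$ (and so is a Dyck
  path), and $\T$ runs over the cover-inclusive Dyck tilings of
  $\lambda/\rho$.  We show that the terms of this sum cancel in pairs.

  Given $(S,\T)$, call a chord of $\mu$ \textbf{marked} if it is in
  $S$ or is the extent of a tile of~$\T$.  Some chord is marked.
  Otherwise $\rho=\mu$ and Lemma~\ref{top} applies to $J=[0,2n]$; as
  $B_0$ is below~$\lambda$, every $B_x$ would be, making $\lambda/\mu$
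  empty.

  Let $c$ be the shortest marked chord, taking the leftmost in case of
  a tie.  No chord properly contained in $c$ is marked.  In particular
  each chord in $S$ contains $c$ or is disjoint from it, so $\rho|_c$
  is a vertical translate of $\mu|_c$ and has the same chords.
  Lemma~\ref{top} therefore applies to $J=c$: the strip
  $R=\{B_x:x\in c\}$ lies within one tile $T$, or lies
  below~$\lambda$.  We now change $(S,\T)$ as follows.
  \begin{enumerate}
  \item \emph{If $c\in S$, delete $c$ from $S$ and add the tile
      $R+(0,2)$ to $\T$.}

    This Dyck tile has extent $c$ and consists of the boxes gained by
    raising $\rho$ on~$c$, so no tile covers it.  If $R$ is below
    $\lambda$, the new tile covers nothing.  Otherwise it covers only
    $T$ and tiles covered by $T$, and all of their extents
    contain~$c$.  Thus the new tiling is cover-inclusive.

  \item \emph{If $c\notin S$, add $c$ to $S$ and delete the tile $R$
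      from $\T$.}

    To see that $R$ is a tile of $\T$, note that since $c$ is marked,
    some tile $T'$ has extent~$c$.  So $R$ is not below $\lambda$, and
    the tile $T\supseteq R$ equals or covers~$T'$.  The extent of $T$
    is then contained in $c$, which forces $T=R$.  These are the boxes
    lost by pushing down $c$, so the new path is weakly above
    $\lambda$, and the remaining tiles are a cover-inclusive tiling of
    the new diagram.
  \end{enumerate}
  Neither move changes the set of marked chords, so the new pair
  selects the same chord~$c$, and the two moves undo each other.  They
  change $|S|$ by one, so the sum \eqref{sum} is zero.  Hence $NM=I$.
\end{proof}

For example, when $\lambda=\texttt{()(())()}$ and
$\mu=\texttt{(((())))}$, the sum \eqref{sum} has six terms.  Each row
of the following table shows two that cancel, with $\lambda$ drawn
solid and $\mu$ dotted.
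\begin{center}
\begin{tabular}{|c|c|c|}
\hline
chord $c$ & $S=\varnothing$ & $S=\{c\}$\\
\hline
$[4,4]$ &
\shp{\bx{2}{1}\bx{3}{2}\bx{4}{3}\bx{5}{2}\bx{6}{1}} &
\shp{\bx{2}{1}\bx{3}{2}\bx{5}{2}\bx{6}{1}}\\
$[3,5]$ &
\shp{\bx{2}{1}\bx{6}{1}\filldraw[fill=black!12] (2,2)--(4,4)--(6,2)--(5,1)--(4,2)--(3,1)--cycle;} &
\shp{\bx{2}{1}\bx{6}{1}}\\
$[2,6]$ &
\shp{\filldraw[fill=black!12] (1,1)--(4,4)--(7,1)--(6,0)--(4,2)--(2,0)--cycle;} &
\shp{}\\
\hline
\end{tabular}
\end{center}

\section{Weighted tilings}

The proof of Theorem~\ref{main} is complete.  We now observe that the
involution also gives its known refinements, which keep track of the
individual tiles.

Let $S$ be a set of chords of $\mu$.  To each $d\in S$ assign the Dyck
tile
$$\{(x,\mu(x)-1-2k_d):x\in d\},$$
where $k_d$ is the number of chords in $S$ that properly contain~$d$.
The chords in $S$ that contain a given $x$ form a chain, so these
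tiles partition the boxes between $\mu\downarrow S$ and $\mu$, with
the longer tiles on top.  Denote this tiling by $\Nest_\mu(S)$.

\begin{proposition}\label{formal}
  Suppose $\lambda\preceq\mu$ and $\lambda\neq\mu$, and let $(S,\T)$
  run over the same pairs as in \eqref{sum}.  As a formal linear
  combination of Dyck tilings of $\lambda/\mu$,
  $$\sum_{(S,\T)}(-1)^{|S|}\,\big(\T\cup\Nest_\mu(S)\big)=0.$$
\end{proposition}

\begin{proof}
  The selected chord $c$ properly contains no chord of $S$, so the
  moves do not change $k_d$ for any $d\in S$ other than~$c$.  Thus
  they preserve all but at most one of the tiles of
  $\T\cup\Nest_\mu(S)$.  This is a tiling of $\lambda/\mu$ both before
  and after the move, so the last tile is preserved as well.
\end{proof}

Kenyon and Wilson define a formal combination of tilings
$f_{\lambda/\mu}$ by taking $f_{\lambda/\lambda}$ to be the empty
tiling, $f_{\lambda/\mu}=0$ if $\lambda\not\preceq\mu$, and otherwise
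$$
f_{\lambda/\mu}=\sum_{S\neq\varnothing}(-1)^{1+|S|}\,
\big(f_{\lambda/(\mu\downarrow S)}\cup\Nest_\mu(S)\big),
$$
with the union extended linearly.  Isolating the terms with
$S=\varnothing$ in Proposition~\ref{formal} shows that the sum of the
cover-inclusive Dyck tilings of $\lambda/\mu$ obeys this recurrence.
It therefore equals $f_{\lambda/\mu}$, which is
\cite[Theorem~1.6]{KW}.

Finally, give each Dyck tile $T$ a weight $w(T)$ in a commutative
ring, allowed to depend on both its shape and its position.  Let $M_w$
be obtained from $M$ by replacing the $1$ in position
$(\mu\downarrow S,\mu)$ with $\prod_{T\in\Nest_\mu(S)}(-w(T))$.
Replacing each tiling in Proposition~\ref{formal} with the product of
its weights gives, for $\lambda\preceq\mu$,
$$
(M_w^{-1})_{\lambda,\mu}=
\sum_{\substack{\text{cover-inclusive Dyck}\\ \text{tilings $\T$ of $\lambda/\mu$}}}
\ \prod_{T\in\T}w(T),
$$
the other entries being zero.  This is the formula that Karrila,
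Kyt\"ol\"a, and Peltola \cite[Theorem~2.9]{KKP} deduced from
\cite[Theorem~1.6]{KW}.

\end{document}
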